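\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\ay}{{\mathbf{ay}}}
\newcommand{\al}{\langle\alpha\rangle}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Et}{\operatorname{Et}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
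\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{Transfinite enlargements of arbitrary topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Grothendieck topos embeds into a topos with enough projective objects by a fully
faithful inverse image functor which preserves the cohomology of bounded below complexes.
For coherent topoi this is a theorem of Kerz. We prove it by applying his transfinite
topology to sites with infinite coverings, and the argument works for all $\infty$-topoi.
We also show that the enlarged topos does not depend on the site, which answers a question
of Kerz.
\end{abstract}

\subjclass{18F10, 18F20, 18N60}
\maketitle

\section{Introduction}

\noindent
In \cite{Ke} M.~Kerz associates with an admissible coherent site $\C$ and an infinite
cardinal $\alpha$ a topos $\al\E$ over $\E=\Sh(\C)$, modelled on the pro-\'etale topos of
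Bhatt and Scholze \cite{BS}. His first main theorem says that in $\al\E$ towers of
epimorphisms of length at most $\alpha$ compose to epimorphisms, and that pullback from
$\E$ is fully faithful and does not change cohomology. His second says that for large
$\alpha$ there are enough weakly contractible, i.e.\ projective, objects. He leaves open
whether $\al\E$ depends on $\C$ or only on $\E$.

In this paper we remove the coherence hypothesis from both theorems and we answer this
question. For ordinary topoi the outcome is the following, see Corollary~\ref{cor.topos}.

\begin{quote}\em
For every Grothendieck topos $\E$ there is a geometric morphism $\pi:\tilde\E\to\E$ such
that $\tilde\E$ has enough weakly contractible objects, $\pi^*$ is fully faithful, and
$K\to\mathbf R\pi_*\pi^*K$ is an isomorphism for every bounded below complex $K$ of abelian
sheaves.
\end{quote}

This applies for example to sheaves on any topological space and to topoi without points.

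\medskip

More precisely, we work with an $\infty$-topos $\X$ and a site whose coverings have fewer
than $\kappa$ members. Such a site exists for all large regular $\kappa$, and
$\kappa=\omega$ is the coherent case. In Theorem~\ref{thm1} we show that Kerz's
construction yields an $\alpha$-transfinite $\infty$-topos $\al\X$ which has a universal
property, is independent of the site, and satisfies
\[
\pi_*\pi^*F\simeq\lim_n\tau_{\le n}F\qquad(F\in\X).
\]
In Theorem~\ref{thm2} we show that $\al\X$ has enough weakly contractible objects for large
$\alpha$, and that in the coherent case Kerz's bound on $\alpha$ is optimal. It follows that
a hypercomplete $\infty$-topos embeds into one with enough weakly contractible objects
exactly when each of its objects is the limit of its Postnikov tower.

Two features of the coherent theory cannot be kept in general: the enlarged site is not
subcanonical and the generators are not quasi-compact. One might also hope for an
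enlargement which is universal among all $\alpha$-transfinite topoi over $\E$, with no
auxiliary $\kappa$. We show in Section~\ref{sec.ex} that it never exists, unless $\E$ is
degenerate.

\medskip

The later constructions of this kind that we know are all finitary. Lurie treats pretopoi
\cite[Sec.~6, 7]{Lu2}, Barwick--Haine and Wolf treat bounded coherent $\infty$-topoi
\cite[Sec.~3.3]{BH}, \cite{Wo}, and Mair--Ye treat lextensive and bounded positive
$\infty$-categories \cite{MY}. Their pro-\'etale topology degenerates when infinite coverings
are allowed, see Example~\ref{ex.collapse}. For topological spaces, condensed cohomology is
known to agree with sheaf cohomology under hypotheses such as local compactness
\cite{Ha,Ma}. For a general topos, Barr \cite{Ba} gives a cover in which all objects are
weakly contractible, but its pullback is only faithful. Joyal and Moerdijk \cite{JM} give a
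cover by a locale which preserves cohomology, but they do not produce weakly contractible
objects. Infinitary sites satisfying a stronger transfinite axiom are studied by
Esp\'indola \cite{Es}.

\medskip

In the coherent case the pullback of a sheaf $F$ is given by
$\lim U_j\mapsto\colim F(U_j)$, and descent follows from the exactness of filtered colimits.
With infinite coverings this presheaf has to be sheafified and the formula is lost. The main
step of the paper, Proposition~\ref{prop.descent}, proves descent instead by an induction
on the truncation level, in which a descent datum is trivialized near the diagonal. For
sheaves of sets this step is a relative of the descent theorem for open surjections of Joyal
and Tierney \cite{JT}. We carry it out for an auxiliary topology, the cellular topology, and
pass to Kerz's topology by a retraction in Section~\ref{sec.trans}.

\subsection*{Notation}
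Categories are $\infty$-categories in the sense of \cite{Lu}, unless they are called
ordinary. A topos is an ordinary Grothendieck topos. \emph{All $\infty$-topoi are assumed to
be hypercomplete}; recall that hypercompletion does not change the truncated objects. For a
site $\bS$ we write $\Sh(\bS)$ for its hypercomplete sheaves of spaces and $h_Y$ for the
presheaf represented by $Y$. A family in an $\infty$-topos is a covering if it is jointly
effective epimorphic. We use the following standard facts.

\begin{itemize}
\item[(S1)] A morphism of presheaves is a local epimorphism if sections of the target lift
locally. It is a local equivalence, i.e.\ it becomes invertible in $\Sh(\bS)$, if and only if
it and all its iterated diagonals are local epimorphisms.
\item[(S2)] A sieve is closed if it contains every object covered by its members. If the
topology is generated by a class of families stable under base change, then closedness and
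the sheaf condition for truncated presheaves can be tested on these families
\cite[App.~C]{Ho}.
\item[(S3)] If $\bS$ has finite limits, geometric morphisms $\Y\to\Sh(\bS)$ correspond to
left exact functors $\bS\to\Y$ which preserve coverings \cite[Prop.~6.2.3.20]{Lu}.
\item[(S4)] Let $\mathbf B\subset\bS$ be a full subcategory whose objects cover all objects of
$\bS$. The sieves in $\mathbf B$ which generate covering sieves in $\bS$ form a topology, and
restriction $\Sh(\bS)\to\Sh(\mathbf B)$ is an equivalence \cite[Cor.~A.7]{Ao}.
\end{itemize}

\section{Preliminaries on pro-objects and towers}

\noindent
Let $\C$ be an essentially small category with finite limits and let $\alpha$ be an infinite
cardinal. An $\alpha$-limit is a limit over a diagram of size at most $\alpha$. Such limits
are built from pullbacks and products with at most $\alpha$ factors.

\subsection*{Pro-objects}
We refer to \cite[Sec.~5.3]{Lu}. The category $\Pro\C$ has all small limits, the embedding
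of $\C$ is left exact, and objects of $\C$ are cocompact. Let $\Pro_\alpha\C$ be the closure of
$\C$ under $\alpha$-limits. Its objects are the $\alpha^+$-cocompact ones, or equivalently
the retracts of cofiltered $\alpha$-limits of objects of $\C$. For ordinary $\C$ this is the
category used in \cite{Ke}. We note two properties.

\begin{itemize}
\item[(P1)] A left exact functor from $\C$ to a complete category extends uniquely to a functor
on $\Pro_\alpha\C$ preserving $\alpha$-limits, namely by right Kan extension.
\item[(P2)] For $Y\in\Pro_\alpha\C$ there is a set of at most $\alpha$ morphisms from $Y$ to
objects of $\C$ such that every morphism from $Y$ to an object of $\C$ factors through one of
them.
\end{itemize}

We call a morphism of $\Pro\C$ \emph{\'etale} if it is a base change of a morphism of $\C$.
Let $\Et(U)$ be the category of \'etale objects over $U$. For a morphism $Y\to U$ let $N(Y/U)$
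be the category of factorizations $Y\to V\to U$ with $V\in\Et(U)$.

\begin{lem}\label{lem.etale}
Let $Y=\lim_jY_j$ be a cofiltered limit in $(\Pro\C)_{/U}$.
\begin{itemize}
\item[(i)] For $V\in\Et(U)$ we have $\Map_U(Y,V)=\colim_j\Map_U(Y_j,V)$.
\item[(ii)] Every object of $\Et(Y)$ is the base change of an object of some $\Et(Y_j)$.
\item[(iii)] \'Etale morphisms are stable under base change and composition, and all morphisms
in $\Et(U)$ are \'etale.
\item[(iv)] For any $Y\to U$ the category $N(Y/U)$ is cofiltered and
$Y=\lim_{V\in N(Y/U)}V$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the cocompactness of the objects of $\C$. If $W'\to W\to Y$ are
\'etale, write $Y$ as a cofiltered limit of objects of $\C$ and apply (ii) twice. This shows
that the composition is a base change of a composition in $\C$. The diagonal of an \'etale
morphism is \'etale, which gives the rest of (iii). In (iv) the category has finite limits.
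Writing $Y\to U$ as a cofiltered limit of morphisms $Y'_k\to U_k$ of $\C$ we get
$Y=\lim_kU\times_{U_k}Y'_k$, and by (i) this system is coinitial in $N(Y/U)$.
\end{proof}

\subsection*{Towers}
A tower is an inverse system $(Y_i)_{i\le\lambda}$ with $\lambda<\alpha^+$ such that
$Y_\mu=\lim_{i<\mu}Y_i$ for all limit ordinals $\mu\le\lambda$. Its steps are the morphisms
$Y_{i+1}\to Y_i$ and its composition is $Y_\lambda\to Y_0$. A class of morphisms is
\emph{$\alpha$-closed} if it is stable under base change and contains the composition of every
tower whose steps lie in the class. By induction and passage to cofinal sequences it is enough
to ask this for $\lambda\le\alpha$, as in \cite{Ke}.

An $\alpha$-closed class is stable under fibre products of at most $\alpha$ morphisms with a
common target, as one sees by well-ordering them. The compositions of towers with steps in a
class which is stable under base change form an $\alpha$-closed class, by concatenation.

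\section{Transfinite sites and topoi}

\noindent
The following notions are taken from \cite[Sec.~3]{Ke} and \cite[Sec.~3]{BS}.

\begin{defn}
An $\infty$-topos is \emph{$\alpha$-transfinite} if its effective epimorphisms form an
$\alpha$-closed class. A site is $\alpha$-transfinite if it has $\alpha$-limits and its
covering morphisms form an $\alpha$-closed class. An object $P$ of an $\infty$-topos is
\emph{weakly contractible} if every effective epimorphism onto $P$ splits. There are
\emph{enough} such objects if every object is covered by them.
\end{defn}

An $\infty$-topos with enough weakly contractible objects is $\alpha$-transfinite for all
$\alpha$, because a morphism from such an object lifts along a tower step by step
\cite[Prop.~3.4]{Ke}. The next criterion is a variant of \cite[Prop.~3.10]{Ke}.

\begin{lem}\label{lem.crit}
Let $\bS$ be a site with $\alpha$-limits and let $\mathcal M$ be an $\alpha$-closed class of
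covering morphisms. Assume:
\begin{itemize}
\item[(L)] For every effective epimorphism $F\to G$ in $\Sh(\bS)$ and every $x\in G(Y)$ there is
$T\to Y$ in $\mathcal M$ such that $x|_T$ lifts to $F(T)$.
\end{itemize}
Then $\Sh(\bS)$ is $\alpha$-transfinite.
\end{lem}

\begin{proof}
Let $(F_i)_{i\le\lambda}$ be a tower of effective epimorphisms and let $x_0\in F_0(Y_0)$. We
construct a tower $(Y_i)$ with steps in $\mathcal M$ and compatible sections $x_i\in F_i(Y_i)$.
At a successor we use (L). At a limit ordinal we put $Y_\mu=\lim_{i<\mu}Y_i$, and the
restrictions of the $x_i$ define $x_\mu\in F_\mu(Y_\mu)=\lim_{i<\mu}F_i(Y_\mu)$. So $x_0$ lifts
to $F_\lambda$ over the covering morphism $Y_\lambda\to Y_0$.
\end{proof}

The following fact is known, compare \cite{AB,MR}. We include the short argument.

\begin{lem}\label{lem.post}
In an $\aleph_0$-transfinite $\infty$-topos, $F\simeq\lim_n\tau_{\le n}F$ for all $F$.
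\end{lem}

\begin{proof}
If a sequence $(X_n)$ has $k$-connective steps, $k\ge0$, then $X=\lim X_n\to X_0$ is
$k$-connective. Indeed, it is an effective epimorphism, and its diagonal is the composition of
the tower $(X\times_{X_n}X)_n$. The steps of this tower are base changes of the diagonals of
the $X_{n+1}\to X_n$, so we can use induction on $k$. Hence
$\lim_n\tau_{\le n}F\to\tau_{\le m}F$ is $(m+1)$-connective for every $m$, and
$F\to\lim_n\tau_{\le n}F$ is $\infty$-connective.
\end{proof}

Let $\kappa$ be an infinite regular cardinal. A family is $\kappa$-small if it has fewer than
$\kappa$ members. An object of an $\infty$-topos is $\kappa$-quasi-compact if each of its
coverings has a $\kappa$-small subcovering.

\begin{defn}
A \emph{$\kappa$-site} of an $\infty$-topos $\X$ is an essentially small full subcategory
$\C\subset\X$ of $\kappa$-quasi-compact objects which is closed under finite limits and
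$\kappa$-small coproducts, and whose objects cover all objects of $\X$. It carries the topology
induced from $\X$.
\end{defn}

Then $\X=\Sh(\C)$ by \cite[Prop.~6.5.2.19]{Lu} and (S4). A topos $\E$ is the category of
$0$-truncated objects in the hypercompletion $\X$ of its associated $1$-localic
$\infty$-topos. By a $\kappa$-site of $\E$ we mean a $\kappa$-site of $\X$ contained in $\E$.
The admissible sites of \cite[Def.~3.6]{Ke} are the $\omega$-sites of topoi.

\begin{lem}\label{lem.exist}
Every $\infty$-topos and every topos has a $\kappa$-site for all large regular $\kappa$.
\end{lem}

\begin{proof}
Close a set of generators under finite limits and subobjects to get an essentially small
category $\C_0$. Let $\kappa$ be larger than the number of subobjects of any object of $\C_0$,
so that these objects are $\kappa$-quasi-compact. Let $\C$ consist of the $\kappa$-small
coproducts of objects of $\C_0$. A fibre product in $\C$ is a $\kappa$-small coproduct of fibre
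products of summands of objects of $\C_0$, so it lies in $\C$.
\end{proof}

\section{Main theorems}

\noindent
Let $\C$ be a $\kappa$-site of an $\infty$-topos $\X$ and let $\alpha$ be an infinite cardinal
with $\kappa\le\alpha^+$. For $\kappa=\omega$ this is no restriction on $\alpha$. As in
\cite[Sec.~5]{Ke}, the \emph{transfinite topology} on $\Pro_\alpha\C$ is the weakest
$\alpha$-transfinite topology for which the coverings of $\C$ are coverings. We write $\al\C$
for this site and
\[
\al\X=\Sh(\al\C),\qquad \ay:\al\C\to\al\X,\qquad\pi:\al\X\to\X
\]
for its $\infty$-topos, the sheafified Yoneda functor and the induced geometric morphism.

\begin{thm}\label{thm1}
\mbox{}
\begin{itemize}
\item[(i)] The $\infty$-topos $\al\X$ is $\alpha$-transfinite and $\ay$ preserves
$\alpha$-limits. If $\Y$ is $\alpha$-transfinite, composition with $\pi$ is an equivalence from
the geometric morphisms $g:\Y\to\al\X$ for which $g^*\circ\ay$ preserves $\alpha$-limits to all
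geometric morphisms $\Y\to\X$.
\item[(ii)] For $F\in\X$ the unit $F\to\pi_*\pi^*F$ is equivalent to
$F\to\lim_n\tau_{\le n}F$. In particular $\pi^*$ is fully faithful on truncated objects.
\item[(iii)] Up to equivalence over $\X$, the $\infty$-topos $\al\X$ depends only on $\X$,
$\kappa$ and $\alpha$, and not on $\C$.
\end{itemize}
\end{thm}

Parts (i) and (ii) are proved in Section~\ref{sec.trans} and part (iii) in
Section~\ref{sec.indep}. For $\kappa=\omega$ part (iii) answers the question raised after
\cite[Thm.~4.1]{Ke}, for every $\alpha$. In general one can take the least $\kappa$ for which
$\X$ has a $\kappa$-site, so that the enlargement is intrinsic to $\X$ and $\alpha$.

Following \cite[Def.~5.2]{Ke} we call $\C$ \emph{$\alpha$-small} if every $U\in\C$ has a set of
at most $\alpha$ covering morphisms such that each covering morphism onto $U$ in $\C$ is refined
by one of them. This holds for all large $\alpha$.

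\begin{thm}\label{thm2}
If $\C$ is $\alpha$-small, every object of $\al\X$ is covered by $\kappa$-quasi-compact weakly
contractible objects of the form $\ay(P)$. Conversely, if $\C$ is an $\omega$-site of a topos and
$\al\X$ has enough weakly contractible objects, then $\C$ is $\alpha$-small.
\end{thm}

The proof is completed in Section~\ref{sec.trans}. We deduce two corollaries.

\begin{cor}\label{cor.topos}
Let $\E$ be any topos. Choose a $\kappa$-site $\C$ of $\E$ and $\alpha$ with $\kappa\le\alpha^+$,
and let $\pi:\al\E\to\E$ be the topos of sheaves of sets on the ordinary site $\al\C$. Then
$\al\E$ is $\alpha$-transfinite and independent of $\C$, the functor $\pi^*$ is fully faithful,
and $K\simeq\mathbf R\pi_*\pi^*K$ for every bounded below complex $K$ of abelian sheaves. For
large $\alpha$ the topos $\al\E$ has enough weakly contractible objects.
\end{cor}

\begin{proof}
The topos $\al\E$ consists of the $0$-truncated objects of $\al\X$ and contains the objects
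$\ay(P)$. So only the statement on cohomology needs an argument. Let $A$ be an abelian sheaf.
Cohomology is represented by the Eilenberg--Mac Lane objects $K(A,n)$ \cite[Sec.~7.2.2]{Lu},
which are truncated and preserved by $\pi^*$. So Theorem~\ref{thm1}(ii) gives
$H^n(U,A)=H^n(\pi^*U,\pi^*A)$ for $U\in\E$, and sheafifying in $U$ gives
$A\simeq\mathbf R\pi_*\pi^*A$. The hypercohomology spectral sequence extends this to bounded
below complexes.
\end{proof}

\begin{cor}
For an $\infty$-topos $\X$ the following are equivalent:
\begin{itemize}
\item[(a)] Every object of $\X$ is the limit of its Postnikov tower.
\item[(b)] There is a geometric morphism $f:\Y\to\X$ such that $f^*$ is fully faithful and $\Y$
has enough weakly contractible objects.
\item[(c)] There is a geometric morphism $f:\Y\to\X$ such that $f^*$ is fully faithful and $\Y$
is $\aleph_0$-transfinite.
\end{itemize}
\end{cor}

\begin{proof}
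By Lemma~\ref{lem.exist} and the two theorems (a) implies (b), and (b) implies (c). Given (c),
Lemma~\ref{lem.post} yields $F=f_*f^*F=\lim_nf_*f^*\tau_{\le n}F=\lim_n\tau_{\le n}F$.
\end{proof}

\section{The pro-site of a $\kappa$-site}

\noindent
We keep the assumptions of the previous section and write $\bS=\Pro_\alpha\C$. All limits of
pro-objects are formed in $\Pro\C$.

\subsection*{Weak topology}
A \emph{distinguished family} is the base change of a $\kappa$-small covering of some $U\in\C$
along a morphism $Y\to U$ of $\bS$. If it has one member we call it a \emph{distinguished
cover}. If it is the base change of the inclusions of a coproduct $U=\coprod U_a$ we call it a
\emph{partition}.

As in Lemma~\ref{lem.etale}, a distinguished family over a cofiltered limit comes from one of
the terms, and distinguished covers are stable under composition. Factoring a covering
$\{V_a\to U\}$ through $\coprod V_a$, we see that every distinguished family is a partition
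followed by a distinguished cover.

The \emph{weak coverings} form the smallest class of families which contains the distinguished
families and is closed under composition of families. They are $\kappa$-small, consist of
\'etale morphisms and are stable under base change. So they are a basis for a topology on $\bS$,
the \emph{weak topology}, and also for a topology on each $\Et(Y)$. The members of a partition
are monomorphisms whose pairwise intersections are covered by the empty family. Hence weak
sheaves take partitions to products.

\subsection*{Cellular topology}
A \emph{cellular cover} is the composition of a tower of distinguished covers. Cellular covers
form an $\alpha$-closed class. The \emph{cellular topology} is generated by the weak coverings
and the cellular covers. It lies between the weak and the transfinite topology. For an
admissible site it equals the latter \cite[Prop.~5.5]{Ke}. We write $\X^c$ for the
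$\infty$-topos of cellular sheaves, $\y^c:\bS\to\X^c$ for the sheafified Yoneda functor and
$\rho:\X^c\to\X$ for the induced geometric morphism.

For $\kappa>\omega$ an object of $\bS$ is in general not the coproduct of the members of a
partition. The next lemma is a substitute.

\begin{lem}\label{lem.patch}
\mbox{}
\begin{itemize}
\item[(i)] Let $\{Y_a\to Y\}$ be a partition and let $T_a\to Y_a$ be morphisms in $\bS$. There is
$T\to Y$ in $\bS$ with $T\times_YY_a\simeq T_a$ over $Y_a$ for all $a$. If the $T_a\to Y_a$ are
cellular covers, so is $T\to Y$.
\item[(ii)] Every $\kappa$-small family $\{Y_a\to Y\}$ in $\bS$ factors as a partition
$\{Y_a\to T\}$ followed by a morphism $T\to Y$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let the partition come from $U=\coprod U_a$, and let $U'_a$ be the complement of $U_a$, with
base change $Y'_a$. We have $\C_{/U}\simeq\C_{/U_a}\times\C_{/U'_a}$. Passing to pro-objects and
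then to slices, we see that base change is an equivalence
$\bS_{/Y}\simeq\bS_{/Y_a}\times\bS_{/Y'_a}$. A morphism is a distinguished cover if both its
components are, because a coproduct of two covering morphisms of $\C$ is a covering morphism.
Let $T_a^+\to Y$ correspond to the pair $(T_a,Y'_a)$. It is a cellular cover if $T_a\to Y_a$ is.
Its base change to $Y_b$ is $T_a$ for $b=a$ and $Y_b$ otherwise. As $\kappa\le\alpha^+$, we can
take for $T$ the fibre product of the $T_a^+$ over $Y$.

(ii) Let $A=\coprod_a1\in\C$. Then $Y\times A$ has a partition into copies of $Y$. Apply (i) to
get $T\to Y\times A$ and pull this partition back to $T$.
\end{proof}

The first part of the next proposition is in the spirit of Isbell's theorem that products of
paracompact locales are paracompact \cite{Is}.

\begin{prop}\label{prop.lift}
\mbox{}
\begin{itemize}
\item[(i)] Condition {\rm(L)} holds for the cellular topology and the class of cellular covers.
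\item[(ii)] In the transfinite topology every covering sieve contains a $\kappa$-small covering,
and {\rm(L)} holds for the class of all covering morphisms.
\end{itemize}
In particular $\X^c$ and $\al\X$ are $\alpha$-transfinite.
\end{prop}

\begin{proof}
Let $F\to G$ be an effective epimorphism and let $x\in G(Y)$.

(i) Let $Z$ be the sieve of those $Y'\to Y$ for which $x$ lifts to $F$ over some cellular cover
of $Y'$. It is a covering sieve, so it suffices to show that it is closed. By (S2) we need only
consider cellular covers and partitions, and the first case is clear. Let $\{Y'_a\to Y'\}$ be a
partition and let $x$ lift over cellular covers $T_a\to Y'_a$. Lemma~\ref{lem.patch}(i) gives a
cellular cover $T\to Y'$ which is partitioned into the $T_a$. Since $F$ and $G$ take partitions
to products, $x$ lifts over $T$.

(ii) The sieves which contain a $\kappa$-small transfinite covering form a topology, as $\kappa$
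is regular. It contains the weak coverings and has the same covering morphisms as the
transfinite topology. By minimality the two agree. So $x$ lifts over a $\kappa$-small covering
$\{Y_a\to Y\}$, and hence over the covering morphism $T\to Y$ of Lemma~\ref{lem.patch}(ii).

The last assertion follows from Lemma~\ref{lem.crit}.
\end{proof}

\section{Descent along cellular covers}

\noindent
In this section we prove that $\rho^*$ is fully faithful on truncated objects. We first
approximate a cellular cover by \'etale morphisms. This is a dual form of the fat small object
argument \cite{MRV}.

\begin{lem}\label{lem.approx}
Let $T\to U$ be a cellular cover.
\begin{itemize}
\item[(i)] Every object of $N(T/U)$ receives a morphism from an object $V$ for which $T\to V$ is
a cellular cover and $V\to U$ is a distinguished cover.
\item[(ii)] For $W\in\Et(T)$ every object of $N(W/U)$ receives a morphism from an object $V$ for
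which $W\to V$ is a cellular cover.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $(U_i)_{i\le\lambda}$ be a tower of distinguished covers with composition $T\to U$. We
prove the assertion for $U_i\to U$ by induction on $i$. For $i=0$ take $V=U$. If $i$ is a limit
ordinal, a given $U_i\to V'$ in $N(U_i/U)$ factors through some $U_j$ with $j<i$. We apply the
induction hypothesis to $U_j\to V'$ and compose with the cellular cover $U_i\to U_j$.

Now let $V'\in N(U_{i+1}/U)$. By Lemma~\ref{lem.etale}(iv), $U_{i+1}\to U_i$ is the base change of
a distinguished cover $M'\to M$ with $M\in N(U_i/U)$. By Lemma~\ref{lem.etale}(i) we can shrink
$M$ so that $U_{i+1}\to V'$ factors over $U$ through $M'$. By induction we can shrink it further
so that $U_i\to M$ is a cellular cover and $M\to U$ is a distinguished cover. Then $V=M'$ has the
required properties.

(ii) Write $W=T\times_MM'$ with $M\in N(T/U)$ and $M'\in\Et(M)$. After shrinking $M$, a given
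object of $N(W/U)$ receives a morphism from $M'$, and by (i) we can assume that $T\to M$ is a
cellular cover. Take $V=M'$.
\end{proof}

\begin{lem}\label{lem.surj}
Let $T\to U$ be a cellular cover and let $Z$ be a sieve on $U$ which is closed for the weak
topology. Call $W\in\Et(T)$ good if $W\to U$ factors through a member of $Z$ which is \'etale over
$U$. If $T$ has a weak covering by good objects, then $U\in Z$.
\end{lem}

\begin{proof}
We first observe:
\begin{itemize}
\item[($*$)] If $W$ is good, $V\in N(W/U)$ and $W\to V$ is a cellular cover, then $V\in Z$.
\end{itemize}
Indeed, let $V'\in N(W/U)$ belong to $Z$. Lemma~\ref{lem.approx}(i), applied to
$V\times_UV'\in N(W/V)$, gives a distinguished cover of $V$ which maps to $V'$. So $V\in Z$.

Let $\{W_a\to W\}$ be a distinguished family in $\Et(T)$ with all $W_a$ good. It is the base
change of a distinguished family $\{V_a\to V\}$ with $V\in N(W/U)$. By
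Lemma~\ref{lem.approx}(ii) we can assume that $W\to V$ is a cellular cover. Then so are the
$W_a\to V_a$, hence $V_a\in Z$ by ($*$). Thus $V\in Z$ and $W$ is good. This property of families
is preserved by composition, so it holds for all weak coverings. Therefore $T$ is good, and
($*$) applies with $V=U$.
\end{proof}

A presheaf on $\bS_{/U}$ is \emph{finitary} if it takes every cofiltered limit in $\Pro\C$ whose
terms and value lie in $\bS_{/U}$ to a colimit. A weak sheaf on $\bS_{/U}$ is \emph{classical} if
it is the sheafification of a finitary presheaf. It is \emph{locally classical} if its
restrictions to the members of some weak covering of $U$ are classical.

If $F$ is locally classical and $s,t\in F(Y)$, the sheaf of paths from $s$ to $t$ is locally
classical on $\bS_{/Y}$. In fact, locally $s$ and $t$ come from a finitary presheaf, and both
finitarity and sheafification are compatible with finite limits.

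For a sieve $R$ on $U$ we write $F(R)$ for the limit of $F$ over $R$. If $R$ is generated by
$T\to U$, this is the totalization of $F$ on the \v Cech nerve.

\begin{prop}\label{prop.descent}
Let $R$ be the sieve generated by a cellular cover $T\to U$. For every $n$-truncated locally
classical sheaf $F$ on $\bS_{/U}$ the map $F(U)\to F(R)$ is an equivalence.
\end{prop}

\begin{proof}
We use induction on $n$, for all cellular covers simultaneously. The case $n=-2$ is trivial.
Consider the weak sheaf $F_R:Y\mapsto F(R\times_UY)$. The induction hypothesis, applied to path
sheaves and to the base changes of $T\to U$, shows that
\begin{equation}\label{eq.mono}
F\to F_R\quad\text{is a monomorphism.}
\end{equation}
Note that this holds for every cellular cover and every $n$-truncated locally classical sheaf.

Whether $F\to F_R$ is an equivalence is a local question, and the hypotheses are stable under
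base change. So we can assume that $F$ is the sheafification of a finitary presheaf $G$, and it
suffices to show that a given $s\in F(R)$ comes from $F(U)$. Replacing $G$ by $\tau_{\le n}G$, we
can assume that $G$ is $n$-truncated.

For $W\in\Et(T)$ and $V\in N(W/U)$ let $R(W,V)$ be the sieve on $V$ generated by $W\to V$. It is
contained in $R\times_UV$.

\begin{claim}\label{cl.local}
There are a weak covering $\{W_b\to T\}$, objects $V_b\in N(W_b/U)$ and sections $t_b\in F(V_b)$
such that $s$ and $t_b$ have equivalent restrictions to $R(W_b,V_b)$.
\end{claim}

Assume the claim. By Lemma~\ref{lem.approx}(ii) we can shrink $V_b$ so that $W_b\to V_b$ is a
cellular cover. By \eqref{eq.mono} for this cover, the map
$F(Y)\to F(R(W_b,V_b)\times_{V_b}Y)$ is a monomorphism for each $Y\to V_b$. Taking the limit over
all $Y$ in $R\times_UV_b$, we find that
\[
F(R\times_UV_b)\to F(R(W_b,V_b))
\]
is a monomorphism. So $s$ and $t_b$ agree on $R\times_UV_b$. Let $Z$ be the sieve of those $Y\to U$
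for which $s|_Y\in F_R(Y)$ lies in the subsheaf $F$. It is closed and contains all $V_b$. By
Lemma~\ref{lem.surj} it contains $U$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl.local}]
Write $W_V^{p+1}$ for the $(p+1)$-fold fibre power of $W$ over $V$. For a presheaf $Q$ on
$\bS_{/U}$ we define presheaves on $\Et(T)$ by
\[
H^p_Q(W)=\colim_{V\in N(W/U)}Q(W_V^{p+1}),\qquad H_Q(W)=\colim_{V\in N(W/U)}Q(R(W,V)).
\]
They are functorial in $W$, since a morphism $W'\to W$ induces $N(W/U)\to N(W'/U)$. By
Lemma~\ref{lem.etale}(iv) the diagonals give an equivalence
\begin{equation}\label{eq.diag}
W\simeq\lim_{V\in N(W/U)}W_V^{p+1}.
\end{equation}

The functor $Q\mapsto H_Q^p$ is left exact. We check that it preserves local epimorphisms. Let
$Q'\to Q$ be one and let $x\in Q(W_V^{p+1})$. Then $x$ lifts over a weak covering
$\{Y_b\to W_V^{p+1}\}$. Its pullback along the diagonal is a weak covering $\{W_b\to W\}$. Since
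$Y_b$ is \'etale over $W_V^{p+1}$, Lemma~\ref{lem.etale}(i) and \eqref{eq.diag} for $W_b$ show that
$W_b\to Y_b$ extends to a morphism $(W_b)_{V'}^{p+1}\to Y_b$ over $W_V^{p+1}$ for some
$V'\in N(W_b/V)$. So the restriction of $x$ to $W_b$ lifts to $H^p_{Q'}(W_b)$.

By (S1) it follows that $H^p_G\to H^p_F$ is a local equivalence for all $p$. On $n$-truncated
cosimplicial spaces totalization is a finite limit. Hence $H_Q=\Tot H_Q^\bullet$ for $Q=F,G$, and
$H_G\to H_F$ is a local equivalence.

As $G$ is finitary, \eqref{eq.diag} shows that $H_G^\bullet(W)$ is constant with value
$G(W)=\colim_VG(V)$. So $\colim_VG(V)\to H_G(W)$ is an equivalence. Now $R=R(T,U)$, so $s$ defines
an element of $H_F(T)$. Over a weak covering $\{W_b\to T\}$ this element lifts to $H_G(W_b)$, and
therefore it comes from some $G(V_b)$. After shrinking $V_b$ we obtain the claim.
\end{proof}

\begin{cor}\label{cor.cell}
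For truncated $F\in\X$ the unit $F\to\rho_*\rho^*F$ is an equivalence.
\end{cor}

\begin{proof}
The presheaf pullback $F^\sharp:\lim U_j\mapsto\colim F(U_j)$ is finitary and truncated. By
Proposition~\ref{prop.descent} and (S2) its weak sheafification is a cellular sheaf, so it is
$\rho^*F$. A weak covering of an object of $\C$ is a covering in $\C$. Hence the weak local
equivalence $F^\sharp\to\rho^*F$ restricts to a local equivalence on $\C$. This restriction is the
morphism of sheaves $F\to\rho_*\rho^*F$.
\end{proof}

\section{Weakly contractible objects}

\noindent
We use the small object argument of \cite[Sec.~7]{Ke} in the following form.

\begin{lem}\label{lem.small}
For each $U\in\C$ let $K(U)$ be a set of at most $\alpha$ covering morphisms onto $U$ in $\C$. Then
every $Y\in\bS$ has a cellular cover $P\to Y$ with the following property. Each morphism $P\to U$
with $U\in\C$ factors as $P\to U'\to U$ with $U'\in\C$, where $P\to U'$ lifts along all members of
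$K(U')$.
\end{lem}

\begin{proof}
Choose a set of morphisms $Y\to U'$ as in (P2). Let $\mathcal P(Y)$ be the fibre product over $Y$
of the distinguished covers $Y\times_{U'}V$, for all these morphisms and all $V\in K(U')$. Then
$P=\lim_n\mathcal P^n(Y)$ is a cellular cover of $Y$. A morphism $P\to U$ factors through some
$\mathcal P^n(Y)$ and then through one of the chosen morphisms $\mathcal P^n(Y)\to U'$. The
required lifts exist on $\mathcal P^{n+1}(Y)$.
\end{proof}

\begin{prop}\label{prop.wc}
If $\C$ is $\alpha$-small, every $Y\in\bS$ has a cellular cover $P\to Y$ such that $\y^c(P)$ is
weakly contractible in $\X^c$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem.small} to sets $K(U)$ which witness $\alpha$-smallness. A distinguished cover
of $P$ is the base change of some $V\to U$. It splits, because $V\times_UU'\to U'$ is refined by a
member of $K(U')$. Lifting the identity step by step, we see that every cellular cover of $P$
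splits. Given an effective epimorphism $F\to\y^c(P)$, the canonical element of $\y^c(P)(P)$ lifts to
$F$ over a cellular cover by Proposition~\ref{prop.lift}(i). So it lifts over $P$.
\end{proof}

\section{The transfinite topology}\label{sec.trans}

\noindent
In this section we show that $\al\X$ is a retract of $\X^c$ over $\X$, and we deduce the main
theorems apart from the independence of the site.

\begin{lem}\label{lem.prod}
Consider at most $\alpha$ morphisms $h_{Y_k}\to G_k$ of presheaves on $\bS$ which are local
equivalences for the transfinite topology. If the $G_k$ are weak sheaves, the product
$h_{\prod Y_k}\to\prod G_k$ is such a local equivalence too.
\end{lem}

\begin{proof}
Let $h_Y\to G$ be one of the morphisms. Its $m$-th iterated diagonal is
\[
h_Y\to D=h_{Y^K}\times_{G^K}G,
\]
where $K=S^{m-1}$ and $S^{-1}=\emptyset$. We show that every $x\in D(Y')$ lifts over a single
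covering morphism onto $Y'$.

Put $Y_1=Y'\times_{Y^K}Y$. We have two sections of $G$ over $Y_1$, coming from $Y$ and from $x$,
together with an identification of their images in $G^K$. Let $L$ be the weak sheaf on
$\bS_{/Y_1}$ obtained by pulling back $G\to G\times_{G^K}G$ along this datum. A lift of $x$ over
$Y''\to Y'$ is the same as a $Y'$-morphism $Y''\to Y_1$ together with a point of $L(Y'')$. By (S1)
and Proposition~\ref{prop.lift}(ii) such lifts exist over a $\kappa$-small covering
$\{Y'_a\to Y'\}$. Apply Lemma~\ref{lem.patch}(ii) to the resulting family $\{Y'_a\to Y_1\}$ to get
$T\to Y_1$. Then $L(T)=\prod_aL(Y'_a)$ is not empty, and $T\to Y'$ is a covering morphism, as
required.

Iterated diagonals commute with products, and a fibre product of at most $\alpha$ covering
morphisms is a covering morphism. So all iterated diagonals of $h_{\prod Y_k}\to\prod G_k$ are
local epimorphisms.
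\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
By Proposition~\ref{prop.lift}, $\al\X$ is $\alpha$-transfinite. The functor $\ay$ is left exact,
and it preserves products with at most $\alpha$ factors by Lemma~\ref{lem.prod} for
$G_k=\ay(Y_k)$.

Let $\Y$ be $\alpha$-transfinite and let $f:\Y\to\X$ be a geometric morphism. By (P1), $f^*|_\C$
extends uniquely to a functor $\bS\to\Y$ preserving $\alpha$-limits. The families which this
functor sends to coverings define an $\alpha$-transfinite topology containing the coverings of
$\C$. So it preserves transfinite coverings, and the universal property follows from (S3).
\end{proof}

Let $\iota:\al\X\to\X^c$ be the inclusion, so that $\iota^*\y^c=\ay$. Since $\X^c$ is
$\alpha$-transfinite, the universal property gives a geometric morphism
\[
\sigma:\X^c\to\al\X\quad\text{with}\quad\pi\sigma\simeq\rho.
\]
The functor $\bar\y=\sigma^*\ay$ is the right Kan extension of $\y^c|_\C$. So there is a natural
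transformation $\eta:\y^c\to\bar\y$ which is the identity on $\C$.

\begin{prop}\label{prop.retract}
The transformation $\iota^*\eta$ is an equivalence. Consequently $\sigma\iota\simeq\mathrm{id}$,
and a family in $\bS$ is a transfinite covering if and only if $\bar\y$ sends it to a covering.
\end{prop}

\begin{proof}
Consider the objects $Y$ for which $h_Y\to\bar\y(Y)$ is a local equivalence for the transfinite
topology. They include the objects of $\C$ and are closed under finite limits. By
Lemma~\ref{lem.prod} they are closed under products with at most $\alpha$ factors. So they exhaust
$\bS$, and $\iota^*\eta$ is an equivalence $\ay\simeq\iota^*\sigma^*\ay$. By (S3) we get
$\sigma\iota\simeq\mathrm{id}$. The last statement holds since $\bar\y=\sigma^*\ay$ and
$\ay\simeq\iota^*\bar\y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
Let $F$ be truncated and let $U\in\C$. Consider
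\[
\Map(U,F)\xrightarrow{\pi^*}\Map(\pi^*U,\pi^*F)\xrightarrow{\sigma^*}\Map(\rho^*U,\rho^*F)
\xrightarrow{\iota^*}\Map(\pi^*U,\pi^*F).
\]
The composition of the first two maps is an equivalence by Corollary~\ref{cor.cell}, and that of
the last two is an equivalence by Proposition~\ref{prop.retract}. So all three maps are
equivalences, and $F\simeq\pi_*\pi^*F$. For general $F$, Lemma~\ref{lem.post} gives
\[
\pi_*\pi^*F\simeq\lim_n\pi_*\pi^*\tau_{\le n}F\simeq\lim_n\tau_{\le n}F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\C$ be $\alpha$-small and let $P$ be as in Proposition~\ref{prop.wc}. The objects $\ay(P)$
cover all objects of $\al\X$, and they are $\kappa$-quasi-compact by
Proposition~\ref{prop.lift}(ii). Let $G\to\ay(P)$ be an effective epimorphism. Then so is
$\sigma^*G\to\bar\y(P)$, hence $\eta_P$ lifts to $\y^c(P)\to\sigma^*G$. Applying $\iota^*$ and
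Proposition~\ref{prop.retract} we obtain a splitting of $G\to\ay(P)$.

For the converse let $\C$ be an $\omega$-site of a topos, let $U\in\C$, and choose an effective
epimorphism $Q\to\pi^*U$ with $Q$ weakly contractible. By Proposition~\ref{prop.lift}(ii) there is a
covering morphism $T\to U$ in $\al\C$ such that $\ay(T)\to\pi^*U$ factors through $Q$. Hence it
factors through $\pi^*V$ for every covering morphism $V\to U$ of $\C$. In this case $\al\C$ is
subcanonical \cite[Prop.~6.3]{Ke}, so $T\to U$ factors through $V$. By (P2) for $\C_{/U}$ there are
at most $\alpha$ factorizations $T\to T_j\to U$ with $T_j\in\C$ such that each $V$ receives a
$U$-morphism from some $T_j$. The $T_j\to U$ are covering morphisms of $\C$, since $\pi^*$ is
faithful on $0$-truncated objects and therefore reflects epimorphisms between them. So $\C$ is
$\alpha$-small.
\end{proof}

\section{Independence of the site}\label{sec.indep}

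\begin{lem}\label{lem.common}
Any two $\kappa$-sites $\C$, $\C'$ of $\X$ are contained in a third.
\end{lem}

\begin{proof}
Call a morphism of $\X$ quasi-compact if its base change to any $\kappa$-quasi-compact object has
$\kappa$-quasi-compact source. It is enough to test this on the objects of one $\kappa$-site, since
every $\kappa$-quasi-compact object receives an effective epimorphism from such an object. So the
morphisms of $\C$ and $\C'$ are quasi-compact.

Call a morphism coherent if it and all its iterated diagonals are quasi-compact. Coherent morphisms
are stable under base change, composition, diagonals and $\kappa$-small coproducts, and they include
the morphisms of $\C$ and $\C'$. Hence the objects $X$ with $X\to1$ coherent are closed under finite
limits. They are closed under $\kappa$-small coproducts, as $\coprod X_a\to1$ factors through
$\coprod1\in\C$, and they are $\kappa$-quasi-compact. So the closure of $\C\cup\C'$ under finite
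limits and $\kappa$-small coproducts is a $\kappa$-site.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(iii)]
By Lemma~\ref{lem.common} it suffices to compare $\kappa$-sites $\C\subset\D$. Every object of $\D$
receives a covering morphism from an object of $\C$. The inclusion
$\bS=\Pro_\alpha\C\subset\bS'=\Pro_\alpha\D$ is full and preserves $\alpha$-limits, distinguished
families and cellular covers. We check three statements.

(a) \emph{Every object of $\bS'$ has a cellular cover by an object of $\bS$.} Apply
Lemma~\ref{lem.small} to $\D$, where $K(U)$ consists of one covering morphism with source in $\C$.
Every morphism from the resulting $P$ to an object of $\D$ factors through an object of $\C$. So
$\C_{P/}$ is coinitial in $\D_{P/}$ and $P\in\Pro\C$. As $P$ is $\alpha^+$-cocompact, it lies in
$\bS$.

(b) \emph{A distinguished family or cellular cover of $\bS'$ with target in $\bS$ is refined by one
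of $\bS$.} A distinguished family comes from a covering $\{V_a\to U\}$ in $\D$ with $U\in\C$, and we
cover each $V_a$ by an object of $\C$. Given a tower $(T_i)$ of distinguished covers with
$T_0\in\bS$, we construct such a tower $(T'_i)$ in $\bS$ mapping to it. At a successor we refine
$T_{i+1}\times_{T_i}T'_i\to T'_i$, and at a limit ordinal we take the limit.

(c) \emph{The cellular topology of $\bS'$ induces that of $\bS$.} Coverings of $\bS$ are coverings of
$\bS'$. Conversely, let a sieve on $Y\in\bS$ generate a covering sieve in $\bS'$, and let $Z$ be its
closure in $\bS$. Let $Z^+$ be the sieve in $\bS'$ of those $Y'\to Y$ for which all compositions
$Y''\to Y'\to Y$ with $Y''\in\bS$ belong to $Z$. It contains $Z$, so it is covering. It is closed by
(b) and (S2). Hence $Y\in Z$.

By (a), (c) and (S4) the cellular $\infty$-topoi of $\C$ and $\D$ are equivalent over $\X$. Under this
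equivalence the functor $\bar\y$ of $\D$ restricts to that of $\C$, since both preserve
$\alpha$-limits and they agree on $\C$. By Proposition~\ref{prop.retract} the transfinite topology of
$\bS'$ therefore induces that of $\bS$. Using (a) and (S4) once more, we conclude that restriction
$\Sh(\al\D)\to\Sh(\al\C)$ is an equivalence over $\X$.
\end{proof}

\section{Examples: what fails without coherence}\label{sec.ex}

\begin{ex}\label{ex.collapse}
Let $\kappa>\omega$ and let $\X$ be non-degenerate. Consider $Y=\lim_k\coprod_{n\ge k}1$ in $\bS$. The
morphism $Y\to\coprod_{n\ge0}1$ defines a partition of $Y$ all of whose members are $\emptyset$. So $Y$
is covered by the empty family. It has no morphism to $\emptyset$, hence $\al\C$ is not subcanonical.

Moreover $Y\to1$ is a cofiltered limit of covering morphisms of $\C$. The pro-\'etale topology of
\cite{Lu2,BH,Wo} declares such limits to be coverings. Together with the coverings of $\C$ this would
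produce the degenerate $\infty$-topos.
\end{ex}

\begin{ex}
A topos with a non-initial quasi-compact weakly contractible object $P$ has a point. Indeed, choose an
ultrafilter $\mathcal U$ in the Boolean algebra of summands of $P$. The functor
$F\mapsto\colim_{P'\in\mathcal U}F(P')$ is left exact. It preserves coverings, because every covering
of a summand of $P$ is refined by a finite decomposition into summands. So if $\E$ is non-degenerate
and has no points, no enlargement as in Corollary~\ref{cor.topos} has quasi-compact weakly
contractible generators.
\end{ex}

The universal property in Theorem~\ref{thm1}(i) refers to the $\alpha$-limits of the site $\al\C$. It
is natural to ask for a topos which is universal with respect to inverse images preserving all
$\alpha$-limits. The next proposition excludes this, even without uniqueness of the lifts. The proof
adapts Solovay's proof \cite{So} of the Gaifman--Hales theorem.

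\begin{prop}
Let $\E$ be a non-degenerate topos. There is no topos $\mathbf G$ such that every topos over $\E$ with
enough weakly contractible objects admits a geometric morphism to $\mathbf G$ whose inverse image
preserves countable limits.
\end{prop}

\begin{proof}
Suppose that $\mathbf G$ exists. Let $A=(1\sqcup1)^{\mathbb N\times\mathbb N}$ in $\mathbf G$, and let
$A_{m,n}\subset A$ be the subobject on which the coordinate $(m,n)$ is $0$. By recursion on the ordinal
$\xi$ define subobjects
\[
S_{n,\xi}=\bigcap_{m\in\mathbb N}\Big(A_{m,n}\cup\bigcup_{\zeta<\xi}S_{m,\zeta}\Big).
\]
They increase with $\xi$. As $A$ has only a set of subobjects, $S_{0,\gamma}=S_{0,\gamma+1}$ for some
$\gamma$. Choose an infinite cardinal $\lambda>\gamma+1$.

By \cite{Ba} there is a non-trivial complete Boolean algebra $B_0$ whose topos of sheaves maps to $\E$.
Let $B$ be the Boolean completion of the poset $(B_0\setminus\{0\})\times\lambda^{<\omega}$, where finite
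sequences are ordered by reverse extension. The topos of sheaves on $B$ lies over $\E$, and all its
objects are weakly contractible. Let $g$ be a morphism from it to $\mathbf G$ as in the statement.

For $\zeta<\lambda$ let $b_{n,\zeta}\ne0$ be the join of the conditions whose $n$-th entry is $\zeta$. For
fixed $n$ these elements form a partition of $1$, and $\bigvee_nb_{n,\zeta}=1$ for each $\zeta$. The
sheaf $g^*A=(1\sqcup1)^{\mathbb N\times\mathbb N}$ has a global section whose coordinate $(m,n)$ is $1$
exactly on $\bigvee_{\zeta'<\zeta}b_{m,\zeta'}\wedge b_{n,\zeta}$. Applying $g^*$ and pulling back along
this section gives a map from subobjects of $A$ to $B$ which preserves joins and countable meets.

We claim that it sends $S_{n,\xi}$ to $\bigvee_{\zeta\le\xi}b_{n,\zeta}$ for $\xi<\lambda$. By induction on
$\xi$, below $b_{n,\zeta}$ the image of the $m$-th term of the intersection is the complement of
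$\bigvee_{\xi\le\zeta'<\zeta}b_{m,\zeta'}$. If $\zeta\le\xi$, all these terms are $1$. If $\zeta>\xi$, their
meet is at most $\bigwedge_m\neg b_{m,\xi}=0$. This proves the claim. Now $S_{0,\gamma}=S_{0,\gamma+1}$
forces $b_{0,\gamma+1}=0$, a contradiction.
\end{proof}

\end{document}
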